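\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\title{All integer friezes come from positive friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integer friezes of every Dynkin type, with no condition on signs. Those without zeros are the positive friezes up to rescaling by signs, which completes an enumeration begun by Fontaine in 2014. The others fall into finitely many polynomial families. We also prove that, over all but finitely many imaginary quadratic orders, the Y-frieze of any Dynkin frieze without zeros consists of positive integers.
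\end{abstract}

\section{Introduction}

Let $\Delta$ be a Dynkin diagram with $n$ vertices and Cartan matrix $C$, and let $A=(a_{ij})=2I-C$. A \emph{frieze} of type $\Delta$ is a staggered array, with one row for each vertex, that satisfies the \emph{diamond rule}
\[
x_i(t-1)\,x_i(t+1)=1+y_i(t),\qquad\text{where}\qquad y_i(t)=\prod_j x_j(t)^{a_{ij}}.
\]
The array $y$ is the \emph{Y-frieze} of $x$. We call a frieze \emph{positive} if its entries are positive integers, and \emph{nowhere zero} if none of its entries vanishes.

Conway and Coxeter \cite{CC} classified the positive friezes of type $A_n$. Fontaine and Plamondon \cite{FP} counted those of types $B_n$, $C_n$, $D_n$ and $G_2$. Cuntz and Plamondon \cite[Appendix B]{BFGST} dealt with $E_6$ and $F_4$, and Zhang \cite{Zh} with $E_7$ and $E_8$. Less is known once positivity is dropped. The following theorem combines a result of Fontaine \cite{Fo} with one of Cuntz, Holm and Pagano \cite{CHP}.

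\begin{maintheorem}\label{thmA}
In types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$, there are $1$, $2$ or $4$ times as many nowhere zero integer friezes as positive friezes. In type $A_n$, every nowhere zero frieze over the ring of integers of $\mathbb{Q}(\sqrt{-m})$, with $m>0$ squarefree and $m\neq1,2,3,7,11$, has integer entries.
\end{maintheorem}

Fontaine's count leaves out $E_6$, $E_7$, $E_8$ and $F_4$. He offered it as a first step towards counting friezes over rings of integers, and Zhang \cite{Zh} has recently raised the problem of studying Dynkin friezes over other rings and without positivity. We solve this problem over $\Z$, beginning with a single argument that counts the nowhere zero friezes in all types.

\begin{maintheorem}\label{thmB}
For every Dynkin type there is a surjective map
\[
\{\text{nowhere zero integer friezes}\}\longrightarrow\{\text{positive friezes}\},\qquad x\longmapsto|x|.
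\]
Each fibre has $2^\kappa$ elements, where $\kappa$ is the nullity of $A$ modulo $2$. In particular, the numbers of nowhere zero integer friezes of types $E_6$, $E_7$, $E_8$ and $F_4$ are $868$, $8800$, $26952$ and $112$.
\end{maintheorem}

When zeros are allowed, the natural objects are the \emph{tame} friezes, defined in Section~\ref{sec:defs}. They correspond to the solutions of the equations
\begin{equation}\label{eq:variety}
u_iu_i'=1+\prod_j u_j^{a_{ij}},\qquad 1\leq i\leq n,
\end{equation}
which define the cluster variety of type $\Delta$ \cite{BFZ,Zh}. Tame integer friezes of type $A_n$ have been classified by Cuntz and Holm \cite{CH}, Short \cite{Sh} and Zabolotskii \cite{Za}. The next theorem covers every type. It uses an operation, \emph{zero insertion}, that enlarges the diagram and introduces one free integer parameter.

\begin{maintheorem}\label{thmC}
Every tame integer frieze of Dynkin type can be obtained from a positive frieze on a subdiagram, possibly empty or disconnected, by changing signs and then applying zero insertions and translations. The integer solutions of \eqref{eq:variety} form a finite union of sets $f(\Z^k)$, where $f$ is a polynomial map with integer coefficients and $k<n$.
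\end{maintheorem}

The second part of Theorem~\ref{thmA} is false in type $D_n$: every imaginary quadratic order supports friezes with nonreal entries (Example~\ref{ex:Dn}). What survives is the corresponding statement for Y-friezes.

\begin{maintheorem}\label{thmD}
Let $x$ be a nowhere zero frieze of type $\Delta$ over the imaginary quadratic order of discriminant $d$. Suppose that $d<-16$ if $\Delta$ is of classical type, and that $d<-300000$ if $\Delta$ is of exceptional type. Then the Y-frieze of $x$ consists of positive integers. If $\Delta$ is simply laced, then $x$ is a rescaling of a positive frieze.
\end{maintheorem}

The bound $-16$ is sharp for type $D$. We do not claim that the bound for exceptional types is sharp, and we do not classify the friezes over the finitely many orders that are left out.

Our strategy comes from the proof by Short and Zabolotskii \cite{SZ} of de Saint Germain's conjecture \cite{dSG} on Y-friezes of type $A_n$, which was proved independently by Tsang and Wilson \cite{TW}. Short and Zabolotskii treat the Y-frieze as the part of a frieze that rescaling cannot change, and they recover an integer frieze from it by exact divisions and a rescaling that clears denominators. We therefore prove positivity and integrality for the Y-frieze first, and return to the frieze afterwards. The tool for the first step is a known product formula, the system of \emph{$u$-equations} of Arkani-Hamed, He and Lam \cite{AHL}. The new observation is that this formula controls signs and arguments, because $1+1/y$ is positive for every integer $y$ other than $0$ and $-1$, whatever the sign of $y$.

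Section~\ref{sec:defs} contains the definitions. Theorems~\ref{thmB}, \ref{thmC} and~\ref{thmD} are proved in Sections~\ref{sec:signs}, \ref{sec:zeros} and~\ref{sec:imag}, in that order.

\section{Friezes and Y-friezes}\label{sec:defs}

Dynkin diagrams are connected unless we say otherwise. Label the vertices of $\Delta$ even or odd so that neighbours have different labels. The entry $x_i(t)$ is defined when the integer $t$ has the parity of $i$, and $y_i(t)$ is defined when it does not. We write $x(t)$ and $y(t)$ for the columns, and arithmetic on columns is entrywise. For an integer matrix $M$, the vector $z^M$ has entries $\prod_j z_j^{M_{ij}}$.

Our induction for Theorem~\ref{thmC} introduces signs into the diamond rule, so we allow for them from the start.

\begin{definition}
A \emph{twist} over a commutative ring $R$ is an array $\eta$ of units, indexed like $y$, with $\eta(t-1)\eta(t+1)=1$. A \emph{twisted frieze} is an array $x$ over $R$ with
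\[
x(t-1)x(t+1)=1+y(t),\qquad\text{where}\qquad y(t)=\eta(t)x(t)^A.
\]
It is a \emph{frieze} if $\eta=1$.
\end{definition}

Multiplying the formulas for $y(t-1)$ and $y(t+1)$ gives the \emph{Y-diamond rule}
\begin{equation}\label{eq:Y}
y(t-1)y(t+1)=(1+y(t))^A.
\end{equation}
By a \emph{Y-frieze} we mean any solution of \eqref{eq:Y} in $\C\setminus\{0,-1\}$. It is determined by two consecutive columns. Every nowhere zero twisted frieze over $\C$ gives rise to one.

\begin{definition}
Let $\lambda$ be an array of nonzero complex numbers, indexed like $x$, with $\lambda(t-1)\lambda(t+1)=1$ and $\lambda(t)^A=1$. We say that $\lambda x$ is a \emph{rescaling} of $x$.
\end{definition}

Two nowhere zero friezes have the same Y-frieze if and only if one is a rescaling of the other, as we see by taking their quotient. In type $A_n$, with $\lambda$ positive, this is the rescaling of \cite{SZ}.

\begin{example}\label{ex:Dn}
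Let $\alpha\beta=n$. There is a frieze of type $D_n$ in which row $r$ is constant with value $r+1$, for $r\leq n-2$, and the last two rows read $\alpha,\beta,\alpha,\dots$ and $\beta,\alpha,\beta,\dots$. For positive integers $\alpha$ and $\beta$, these friezes appear in \cite{FP}. The Y-frieze does not depend on $\alpha$, so they are all rescalings of one another. We can take $\alpha$ to be any nonreal element of an imaginary quadratic order with norm $n\geq4$.
\end{example}

Next we define tameness. Suppose that $x_i(t)$ is defined. For each neighbour $j$ of $i$, the monomial $(z^A)_j$ is divisible by $z_i$. Hence there is a polynomial $Q_{i,t}$ with
\[
\prod_j\bigl(1+\eta_j(t)(z^A)_j\bigr)^{a_{ij}}=1+z_iQ_{i,t}(z).
\]

\begin{definition}
A twisted frieze is \emph{tame} if it satisfies
\begin{equation}\label{eq:tame}
x_i(t+2)=x_i(t-2)\,y_i(t+1)-Q_{i,t}(x(t))
\end{equation}
whenever $x_i(t)$ is defined.
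\end{definition}

Let $u_i$ be the entry of row $i$ in columns $0$ and $1$, and let $u_i'$ be its entry in columns $-1$ and $2$. Let $\varepsilon_i$ be whichever of $\eta_i(0)$ and $\eta_i(1)$ is defined. The diamond rule at $t=0$ and $t=1$ says that
\begin{equation}\label{eq:window}
u_iu_i'=1+\varepsilon_i(u^A)_i,\qquad 1\leq i\leq n.
\end{equation}
The following lemma is a form of the Laurent phenomenon \cite{BFZ}. Its proof uses the same exact division as the column reconstruction in \cite{SZ}.

\begin{lemma}\label{lem:extend}
Each solution of \eqref{eq:window} in $R$ extends to a unique tame twisted frieze over $R$. The entries are polynomials in $u$, $u'$ and $\varepsilon^{\pm1}$ with integer coefficients. Over an integral domain, every nowhere zero twisted frieze is tame.
\end{lemma}

\begin{proof}
Suppose that columns $t-2,\dots,t+1$ are known and that the diamond rule holds at $t-1$ and $t$. Write $y_\pm=y_i(t\pm1)$ and $Q=Q_{i,t}(x(t))$. Then
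\[
x_i(t-2)x_i(t)=1+y_-\qquad\text{and}\qquad y_-y_+=1+x_i(t)Q.
\]
If we define $x_i(t+2)$ by \eqref{eq:tame}, then
\[
x_i(t)x_i(t+2)=(1+y_-)y_+-(y_-y_+-1)=1+y_+,
\]
so the diamond rule holds at $t+1$. Moreover,
\[
x_i(t+2)y_--Q=x_i(t-2)(1+x_i(t)Q)-Q(1+y_-)=x_i(t-2).
\]
Thus the step is inverted by its mirror image, and we can extend uniquely in both directions. Finally, if $x_i(t)$ is not a zero divisor, then the diamond rule determines $x_i(t+2)$, which must therefore be given by \eqref{eq:tame}.
\end{proof}

\section{Proof of the sign theorem}\label{sec:signs}

\subsection{A product formula}

Let $h$ be the Coxeter number of $\Delta$. Let $i\mapsto i^*$ be the involution induced by the longest element of the Weyl group, and let $\Omega$ be its permutation matrix. Define
\[
S_{-1}=0,\qquad S_0=I,\qquad S_{k+1}=AS_k-S_{k-1}.
\]
We use two standard facts, both of which can be found in \cite{FZ}. The first is that
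\begin{equation}\label{eq:S}
S_0,\dots,S_{h-2}\text{ have nonnegative entries},\qquad S_{h-2}=\Omega,\qquad S_{h-1}=0.
\end{equation}
Indeed, the columns of $S_k+S_{k-1}$, for $0\leq k\leq h-1$, are the positive roots obtained from the two bipartite reduced words for the longest element. The second is Zamolodchikov periodicity: every Y-frieze satisfies
\begin{equation}\label{eq:period}
y_{i^*}(t+h+2)=y_i(t).
\end{equation}

With $u=y/(1+y)$, the next formula becomes the $u$-equations of \cite{AHL}. We include a proof in the form that we need.

\begin{lemma}\label{lem:product}
Every Y-frieze satisfies
\begin{equation}\label{eq:product}
1+y(t)=\prod_{k=0}^{h-2}\left(1+\frac{1}{y(t+k+2)}\right)^{S_k}.
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$ this says that $y(t+2)=1/y(t)$, so assume that $n\geq2$. Let $P(t)$ denote the right-hand side. If $y$ comes from a nowhere zero twisted frieze $x$, then
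\[
1+\frac1{y(s)}=\frac{x(s-1)x(s+1)}{\eta(s)x(s)^A}.
\]
By the recurrence for $S_k$ and \eqref{eq:S}, the product telescopes to
\begin{equation}\label{eq:telescope}
P(t)=\mu(t)\,x(t+1)\,x(t+h+1)^\Omega,\qquad\text{where}\qquad \mu(t)=\prod_{k=0}^{h-2}\eta(t+k+2)^{-S_k}.
\end{equation}

It is enough to prove \eqref{eq:product} for $t=1$, with either labelling of the vertices, and with the entries of $y(0)$ and $y(1)$ independent indeterminates $\varepsilon_i$. Apply Lemma~\ref{lem:extend} over $L=\Z[\varepsilon_1^{\pm1},\dots,\varepsilon_n^{\pm1}]$ with $u_i=1$ and $u_i'=1+\varepsilon_i$. We obtain a twisted frieze $x$ over $L$ that gives rise to $y$. It is nowhere zero, because its entries are positive when the $\varepsilon_i$ are positive.

Let $\rho(t)=x(t+h+2)^\Omega/x(t)$. By \eqref{eq:period} and the diamond rule, $\rho(t-1)\rho(t+1)=1$. Fix $i$, and choose $t\in\{0,1\}$ with the parity of $i$, so that $x_i(t)=1$. Then $\rho_i(t)\in L$ and
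\[
x_i(t\pm2)=\rho_i(t)\,x_{i^*}(t\pm2+h+2).
\]
Hence $\rho_i(t)$ divides both $x_i(t-2)$ and $x_i(t+2)$. In some order, these are
\[
1+\varepsilon_i\qquad\text{and}\qquad 1+\varepsilon_i^{-1}\prod_j(1+\varepsilon_j)^{a_{ij}}.
\]
The first is irreducible and does not divide the second, so $\rho_i(t)$ is a unit of $L$. It follows that all entries of $\rho$ are units. By \eqref{eq:telescope}, each entry of
\[
\frac{1+y(1)}{P(1)}=\frac{1}{\mu(1)\rho(0)}
\]
is therefore a Laurent monomial in the $\varepsilon_i$, up to sign.

Now let the $\varepsilon_i$ tend to $0$ independently through positive values. By \eqref{eq:Y} and induction,
\[
y(k+2)\sim y(0)^{-S_k}\,y(1)^{-S_{k-1}}\longrightarrow\infty,\qquad\text{for }0\leq k\leq h-1.
\]
Here we use \eqref{eq:S}, and the fact that $S_k$ and $S_{k-1}$ have no common zero row, since the recurrence would carry such a row back to $S_0$. Thus $P(1)\to1$ and $1+y(1)\to1$. A signed Laurent monomial with limit $1$ is equal to $1$, and the formula follows.
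\end{proof}

Comparing \eqref{eq:product} with \eqref{eq:telescope}, we see that every nowhere zero twisted frieze over $\C$ satisfies
\begin{equation}\label{eq:glide}
x(t-1)=\mu(t)\,x(t+h+1)^\Omega.
\end{equation}

\subsection{Positivity of the Y-frieze}

\begin{lemma}\label{lem:positive}
If every entry of a Y-frieze is real and lies outside $[-1,0]$, then every entry is positive.
\end{lemma}

\begin{proof}
Every number $1+1/y_i(t)$ is positive. By \eqref{eq:product}, so is every number $1+y_i(t)$. Thus $y_i(t)>-1$, and hence $y_i(t)>0$.
\end{proof}

\begin{corollary}\label{cor:abs}
If $x$ is a nowhere zero twisted frieze over $\Z$, then $|x|$ is a positive frieze with the same Y-frieze.
\end{corollary}

\begin{proof}
The entries of $y$ are integers other than $0$ and $-1$, so they are positive. Consequently $y(t)=|x(t)|^A$ and $|x(t-1)|\,|x(t+1)|=1+y(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
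By Corollary~\ref{cor:abs}, the map is well defined, and the fibre over a positive frieze consists of its rescalings by signs. Such a rescaling multiplies each row $i$ by a constant sign $\lambda_i$, subject to $\lambda^A=1$. There are $2^\kappa$ choices.

In types $E_6$, $E_8$ and $F_4$ we have $\det A=\pm1$, so $\kappa=0$. In type $E_7$ the matrix $A$ is singular and contains the matrix of type $E_6$, so $\kappa=1$. The numbers of positive friezes of types $E_6$, $E_7$, $E_8$ and $F_4$ are $868$, $4400$, $26952$ and $112$, by \cite[Appendix B]{BFGST} and \cite{Zh}.
\end{proof}

\begin{remark}
The theorem fails outside finite type. For $a_{12}=a_{21}=3$, the diamond rule is $z_{t-1}z_{t+1}=1+z_t^3$. It has the nowhere zero integer solution
\[
\dots,\ 732,\ -13,\ -3,\ 2,\ -3,\ -13,\ 732,\ \dots,
\]
whose absolute values do not form a frieze.
\end{remark}

The product formula also gives finiteness. For positive friezes this was proved in \cite{GM}, and for type $A_n$ over other rings in \cite{CH,CHP}.

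\begin{corollary}\label{cor:finite}
Over $\Z$, or over any imaginary quadratic order, there are finitely many nowhere zero twisted friezes of each Dynkin type.
\end{corollary}

\begin{proof}
These rings are discrete, and their nonzero elements have modulus at least $1$. Hence $|1+1/y_i(t)|\leq2$, and \eqref{eq:product} bounds $|1+y_i(t)|$ in terms of $\Delta$ alone. Since $|x_i(t+1)|\leq|1+y_i(t)|$, there are finitely many choices for $u$, $u'$ and $\varepsilon$.
\end{proof}

\section{Friezes with zeros}\label{sec:zeros}

A twist over $\Z$ consists of one sign $\varepsilon_i$ for each row. Let $V(\Delta,\varepsilon)$ be the set of integer solutions of \eqref{eq:window}, which we identify with the set of tame twisted friezes. In this section $\Delta$ may be disconnected, in which case $V(\Delta,\varepsilon)$ is a product over the components. It is a single point if $\Delta$ is empty.

By Lemma~\ref{lem:extend}, the \emph{translation} $t\mapsto t+2$ is a bijection of $V(\Delta,\varepsilon)$ given by polynomials with integer coefficients.

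\begin{lemma}\label{lem:order}
Translation has finite order on $V(\Delta,\varepsilon)$.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is connected. Let $U$ be the set of solutions $(u,u',\varepsilon)$ of \eqref{eq:window} in $\C^{2n}\times(\C^\times)^n$. It is defined by $n$ equations, so each irreducible component has dimension at least $2n$.

Consider the part of $U$ on which $u_i=0$ for exactly those $i$ in a set $J$. There the equations determine $\varepsilon_i$ for $i\in J$ and $u_i'$ for $i\notin J$, so this part has dimension at most $2n-|J|$. The part with $J$ empty is a torus with coordinates $u$ and $\varepsilon$. It follows that this torus is Zariski dense in $U$, and hence so are its positive real points.

Those points give nowhere zero twisted friezes, which satisfy \eqref{eq:glide}. Since \eqref{eq:glide} is a polynomial identity, it holds throughout $U$. For a twist by signs, $\mu_i(t)$ is a sign that does not depend on $t$. Applying \eqref{eq:glide} four times gives $x(t+4h+8)=x(t)$.
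\end{proof}

\begin{definition}
Let $i$ be a vertex of $\Delta$, let $N$ be its set of neighbours, and let $\Delta'$ be obtained from $\Delta$ by deleting $i$ and $N$. Choose signs $s_j$, for $j\in N$, with $\varepsilon_i\prod_{j\in N}s_j^{a_{ij}}=-1$. For $k\in\Delta'$, define $\varepsilon_k'=\varepsilon_k\prod_{j\in N}s_j^{a_{kj}}$. The associated \emph{zero insertion} is the map
\[
V(\Delta',\varepsilon')\times\Z\longrightarrow V(\Delta,\varepsilon)
\]
that extends a solution on $\Delta'$, with parameter $m\in\Z$, by setting
\[
(u_i,u_i')=(0,m)\qquad\text{and}\qquad(u_j,u_j')=(s_j,s_j),\quad\text{for }j\in N.
\]
\end{definition}

\begin{lemma}\label{lem:insert}
The images of the zero insertions at $i$ consist of precisely those elements of $V(\Delta,\varepsilon)$ with $u_i=0$.
\end{lemma}

\begin{proof}
Suppose that $u_i=0$. For $j\in N$, equation $j$ of \eqref{eq:window} becomes $u_ju_j'=1$, which says that $u_j=u_j'=s_j$ for some sign $s_j$. Equation $i$ then becomes the stated condition on these signs, and it leaves $u_i'$ free. The remaining equations are those of $V(\Delta',\varepsilon')$.
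\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We prove both statements for all $V(\Delta,\varepsilon)$, apart from the bound on $k$, by induction on the number of vertices.

The nowhere zero elements of $V(\Delta,\varepsilon)$ are finite in number, by Corollary~\ref{cor:finite}. Each is a positive frieze with some signs changed, by Corollary~\ref{cor:abs}. Any other element has a translate with a zero in column $0$ or $1$. By Lemma~\ref{lem:insert}, that translate arises by zero insertion from a smaller diagram, to which the induction hypothesis applies. There are finitely many zero insertions, and finitely many translations by Lemma~\ref{lem:order}. All are polynomial maps with integer coefficients, so the induction is complete.

The number $k$ of parameters is the number of zero insertions used. Each accounts for at least one vertex. If $\Delta$ is connected and $\varepsilon=1$, then the last one accounts for at least two, because $N$ cannot be empty. Hence $k<n$.
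\end{proof}

\begin{example}
In type $G_2$ the equations are $u_1u_1'=1+u_2$ and $u_2u_2'=1+u_1^3$. Their integer solutions $(u_1,u_1',u_2,u_2')$ are given by the nine positive friezes, together with the translates of $(0,m,-1,-1)$ and $(-1,-1,0,m)$, for $m\in\Z$.
\end{example}

\section{Friezes over imaginary quadratic orders}\label{sec:imag}

Let $\Ord$ be the imaginary quadratic order of discriminant $d$. Its real elements are integers, and its nonreal elements have modulus at least $\tfrac12\sqrt{|d|}$. Throughout this section, $x$ is a nowhere zero frieze over $\Ord$ with Y-frieze $y$. By Lemma~\ref{lem:positive}, the first assertion of Theorem~\ref{thmD} follows once we know that $y$ is real.

\subsection{Exceptional types}

Let $\sigma$ be the largest column sum of $S_0+\dots+S_{h-2}$. By the recurrence and \eqref{eq:S}, this matrix is $C^{-1}(I+\Omega)$. Its column sums are the coefficients of the sum of the positive roots or coroots. Hence $\sigma$ is $10$, $42$, $42$, $96$ and $270$ in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.

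\begin{lemma}\label{lem:exceptional}
If $|d|>4(\sigma^2+1)$, then $y$ is real.
\end{lemma}

\begin{proof}
For an entry $z$ of $y$, let $\varphi(z)=|\arg(1+z)|$ and $\theta(z)=|\arg(1+1/z)|$, both in $[0,\pi]$. If $z$ is real, then $\theta(z)=0$. Otherwise $|z|^2\geq|d|/4>1$, so $\theta(z)$ is acute, and
\[
\sin\theta(z)=\frac{|\operatorname{Im}z|}{|z|\,|1+z|}=\frac{\sin\varphi(z)}{|z|}.
\]
In both cases we obtain
\[
\theta(z)\leq\tan\theta(z)\leq\frac{\varphi(z)}{\sqrt{|d|/4-1}}.
\]
Now take arguments in \eqref{eq:product} and sum over all entries in one period of $y$. This gives
\[
\sum\varphi(z)\leq\sigma\sum\theta(z)\leq\frac{\sigma}{\sqrt{|d|/4-1}}\sum\varphi(z).
\]
The coefficient on the right is less than $1$, so every $\varphi(z)$ is zero.
\end{proof}

Since $4(270^2+1)<300000$, this deals with the exceptional types.

\subsection{Classical types}

Here $\sigma$ is unbounded, so we argue differently. We adapt the method of removing small entries from the first row that is used for type $A_n$ in \cite{CH,CHP}. Assume that $d<-16$. Then the only elements of $\Ord$ with modulus at most $2$ are $0$, $\pm1$ and $\pm2$.

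Number the vertices in the standard way, so that the double edge or the fork is at the far end from vertex $1$, and take vertex $1$ to be even. Define $v_k\in\Ord^2$, for $k\in\Z$, by
\[
v_0=(1,0),\qquad v_1=(0,1),\qquad v_{k-1}+v_{k+1}=x_1(2k)\,v_k.
\]
Let $K_r(2k+r+1)=\det(v_k,v_{k+r+1})$. Then $K_0=1$ and $K_1=x_1$, and the Pl\"ucker relation gives
\[
K_r(t-1)K_r(t+1)=1+K_{r-1}(t)K_{r+1}(t).
\]
Comparing this with the diamond rule one row at a time, and using that $x$ is nowhere zero, we obtain the following table, which also defines an integer $N$.
\[
\begin{array}{l|c|c|l}
\text{type}&N&K_r=x_r\text{ for}&\text{later rows}\\\hline
A_n&n+3&r\leq n&K_{N-2}=1,\quad K_{N-1}=0\\
B_n\text{ or }C_n,\ a_{n,n-1}=2&n+1&r\leq n&K_N=K_{N-2}\\
B_n\text{ or }C_n,\ a_{n-1,n}=2&n+1&r\leq n-1&K_{N-1}=x_n^2,\quad K_N=K_{N-2}+2\\
D_n&n&r\leq n-2&K_{N-1}=x_{n-1}x_n,\quad K_N=K_{N-2}+2
\end{array}
\]

In type $A_n$, the table gives $v_{k+N}=-v_k$, and we set $M=-I$. In the other types, $2N=h+2$ and $1^*=1$, so $x_1(t+2N)=x_1(t)$ by \eqref{eq:glide}. Hence $v_{k+N}=Mv_k$ for some $M\in\mathrm{SL}_2(\Ord)$, and $\tr M=K_N-K_{N-2}\in\{0,2\}$. In every case, the entries of $M^s$ grow at most linearly in $s$. The table also shows that
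\begin{equation}\label{eq:nonzero}
\det(v_k,v_l)\neq0\qquad\text{for }0<l-k\leq N,
\end{equation}
except when $l-k=N$ in type $A_n$.

\begin{lemma}\label{lem:classical}
All the determinants $\det(v_k,v_l)$ are integers.
\end{lemma}

\begin{proof}
Consider a subsequence $(w_j)$ of $(v_k)$ whose set of indices is invariant under $k\mapsto k+N$, and which satisfies $\det(w_j,w_{j+1})=\pm1$ for all $j$. Let $m$ be the number of terms in each period. We prove by induction on $m$ that all determinants of pairs of its terms are integers. The lemma is the case $m=N$.

Let $e_j=\det(w_{j-1},w_{j+1})$, so that $w_{j+1}=\pm e_jw_j\pm w_{j-1}$. It suffices to show that every $e_j$ is an integer. In type $A_n$ the induction starts at $m=2$, where $e_j=0$. In the other types it starts at $m=1$, where $e_j=\pm\tr M$. For larger $m$, every $e_j$ is nonzero, by \eqref{eq:nonzero}.

Suppose that some $e_j$ is $\pm1$. Then $w_j=\pm w_{j-1}\pm w_{j+1}$. Delete $w_j$ and its translates by multiples of the period. The induction hypothesis applies to what remains, and the deleted vectors are integer combinations of the remaining ones, so we are done.

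Otherwise $|e_j|\geq2$ for all $j$. The numbers $f_j=|\det(w_0,w_j)|$ satisfy $f_0=0$, $f_1=1$ and
\[
f_{j+1}-f_j\geq f_j-f_{j-1}+(|e_j|-2)f_j,\qquad\text{for }j\geq1.
\]
If some $|e_j|$ exceeds $2$, then by periodicity the differences $f_{j+1}-f_j$ tend to infinity. This contradicts the linear bound on the powers of $M$. Therefore every $|e_j|$ equals $2$, and so $e_j=\pm2$.
\end{proof}

By Lemma~\ref{lem:classical}, row $r$ of $x$ consists of integers for each $r$ in the third column of the table. For these $r$, so does row $r$ of $y$, because $y_r(t)=x_r(t-1)x_r(t+1)-1$. Any remaining row of $y$ coincides with the last of these rows of $x$. Thus $y$ is real.

The next example shows that the hypothesis $d<-16$ cannot be weakened to $d\leq-16$.

\begin{example}
The following array is a nowhere zero frieze of type $D_5$ over $\Z[2\ii]$. It repeats after ten columns with the last two rows interchanged.
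\[
\begin{array}{cccccccccc}
&1+2\ii&&1&&1-2\ii&&2\ii&&-2\ii\\
3-2\ii&&2\ii&&-2\ii&&3+2\ii&&3&\\
&3&&3&&3&&3-4\ii&&3+4\ii\\
2\ii&&-2\ii&&2\ii&&-2\ii&&2+2\ii&\\
2&&2&&2&&2&&2-2\ii&
\end{array}
\]
The first row of its Y-frieze is the second row above, which is not real.
\end{example}

\subsection{Rescaling to a positive frieze}

We now know that $y$ consists of positive integers. To finish, we clear denominators as in \cite{SZ}, working with one prime at a time.

\begin{proof}[Proof of the remaining part of Theorem~\ref{thmD}]
Let $\Delta$ be simply laced, so that $A$ is the adjacency matrix of a tree. Each square submatrix of $A$ describes a bipartite subgraph of two disjoint copies of that tree. This subgraph is a forest, so it has at most one perfect matching. Every minor of $A$ is therefore $0$ or $\pm1$; that is, $A$ is totally unimodular.

Let $b=u^A$. The entries of $b$ are those of $y(0)$ and $y(1)$, so they are positive integers, and $uu'=1+b$. For a prime $p$, extend the $p$-adic valuation $\nu_p$ to the fraction field of $\Ord$. Then $\xi=\nu_p(u)$ is a rational solution of
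\[
A\xi=\nu_p(b),\qquad 0\leq\xi\leq\nu_p(1+b).
\]
By the Hoffman--Kruskal theorem \cite{HK}, a nonempty polytope defined by a totally unimodular matrix and integer bounds has integer vertices. So there is an integer solution $\xi(p)$, and it is zero for all but finitely many $p$.

Define $\tilde u_i=\prod_pp^{\xi_i(p)}$. Then $\tilde u^A=b$ and $\tilde u_i$ divides $1+b_i$, so we have a solution of \eqref{eq:variety} in positive integers. By Lemma~\ref{lem:extend}, it extends to an integer frieze $\tilde x$, which is positive by the diamond rule. The Y-frieze of $\tilde x$ agrees with $y$ in columns $0$ and $1$, and hence everywhere. Therefore $x$ is a rescaling of $\tilde x$.
\end{proof}

\end{document}
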